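\documentclass[11pt,fleqn,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\newcommand{\p}{\partial}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
{\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
}

\begin{document}

\par\noindent{\LARGE\bf
Elementary derivation of point symmetries\\
of fine Kolmogorov backward equation
\par}

\vspace{8mm}\par\noindent\hspace*{10mm}\parbox{140mm}{\small
We give a short self-contained proof of the theorem of Koval and Popovych
that lists all point symmetries of the equation $u_t+xu_y=x^2u_{xx}$.
The original proof starts from the equivalence groupoid of a class
of ultraparabolic equations with five arbitrary functions.
We replace this input by one chain-rule identity.
The theorem then follows from the fact that a polynomial of degree one is not a square
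and from the equation $q'+q^2=0$.
No form of the transformations is assumed in advance, no prolongation is computed,
and there are no cases to distinguish.
We also correct a sign in the statement of the theorem
and recover the above groupoid from the same identity.
}\par\vspace{4mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}\label{sec:Introduction}

Ultraparabolic equations with the transport part $u_t+xu_y$ go back to
Kolmogorov's work on Brownian motion~\cite{kolm1934}.
The equation with quadratic diffusivity,
\begin{gather}\label{eq:Fine}
Lu:=u_t+xu_y-x^2u_{xx}=0,
\end{gather}
models, up to a change of variables, the price of arithmetic Asian options~\cite{baru2001}.
Its Lie symmetries can be found in~\cite{kova2024a,spic2025}.
Koval and Popovych named it the \emph{fine Kolmogorov backward equation}
and determined its entire point symmetry pseudogroup~$G$, discrete elements included
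\cite[Theorem~1]{kova2024a}.
This theorem underlies their classification of invariant solutions of~\eqref{eq:Fine}.

Their proof has two stages.
First, the equation~\eqref{eq:Fine} is placed in the class~$\bar{\mathcal F}$ of the equations
\begin{gather}\label{eq:Class}
Eu=C,\qquad E:=\p_t+B\p_y-A^2\p_x^2-A^1\p_x-A^0,\qquad A^2B_x\ne0,
\end{gather}
where $A^0$, $A^1$, $A^2$, $B$ and~$C$ are functions of $(t,x,y)$,
and the description of all point transformations between such equations
is quoted from \cite[Theorem~1]{kova2023a}.
It says that these transformations are fiber-preserving and affine in~$u$
and that their $t$- and $y$-components do not involve~$x$,
and it supplies the transformation rules for the five coefficients.
Second, these rules are integrated as a system of determining equations.
Thus, the passage from an arbitrary diffeomorphism to a tractable ansatz
is contained in the quoted result.
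Its proof is postponed to another publication in~\cite{kova2023a},
and it is restated without proof in~\cite{kova2024b},
where the same scheme is applied to arbitrary power diffusivities.

The purpose of this paper is to obtain~$G$ from the definition of point symmetry
by an argument whose total length is comparable to that of the second stage alone.
We write the preimage of a solution~$v$ implicitly, apply~$L$ to the implicit equation
and split the result with respect to the derivatives of~$v$.
What makes this short is that the operator~$L$ differentiates twice in only one direction.
As a consequence, the symmetry condition contains just one derivative of the preimage, $u_x$,
and is at most quadratic in it.

The argument is a version of the direct method, for which see~\cite{king1998}.
Differentiating the relation between a function and its image, instead of solving for the transformed derivatives,
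is a known device, cf.\ the treatment of wave equations in~\cite{bihl2012},
and our first splitting expresses the classical invariance of characteristics.
We find the transformation components in the same order as in~\cite{kova2024a}.
The statements proved below belong to the authors of~\cite{kova2023a,kova2024a};
our contribution is the shorter route to them.

Section~\ref{sec:Graphs} contains the chain-rule identity, and Section~\ref{sec:Pseudogroup} contains the theorem.
These two sections form the complete proof.
In Section~\ref{sec:Groupoid}, which is not needed for the theorem,
we apply the identity to the class~$\bar{\mathcal F}$.
The two proofs are compared in Section~\ref{sec:Conclusion}.

\section{Transformations of graphs}\label{sec:Graphs}

All functions are smooth and, as usual for pseudogroups, all statements are local.
A \emph{point transformation} is a diffeomorphism
\[
\Phi\colon\quad \tilde t=T,\quad \tilde x=X,\quad \tilde y=Y,\quad \tilde u=U
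\]
between open subsets of~$\mathbb R^4$, where $T$, $X$, $Y$ and~$U$ are functions of $(t,x,y,u)$.
We can take its domain to be a product of intervals.
It is a \emph{symmetry} of~\eqref{eq:Fine} if,
whenever it maps the graph of a function $u(t,x,y)$ onto the graph of a function $v(\tilde t,\tilde x,\tilde y)$,
either both of these functions solve~\eqref{eq:Fine} or neither does.
The subscripts 1, 2 and~3 of~$v$ stand for differentiation in~$\tilde t$, $\tilde x$ and~$\tilde y$.

Introduce a parameter~$p$ and the operators
\[
D:=\p_x+p\p_u,\qquad \Lambda:=\p_t+x\p_y-x^2D^2,
\]
which act on functions of $(t,x,y,u)$.
If we restrict such a function~$F$ to the graph of $u(t,x,y)$ and apply~$L$,
then the chain rule gives $\Lambda F+F_uLu$ with $p=u_x$.

Given any function~$v$, set $F:=U-v(T,X,Y)$.
The preimage of the graph of~$v$ is the hypersurface $F=0$, on which ${\rm d}F\ne0$.
It is the graph of a function~$u$ precisely near the points where $F_u\ne0$.
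At these points we have $p=u_x=-F_x/F_u$ and $F_uLu=-\Lambda F$, that is,
\begin{gather}\label{eq:Identity}
F_uLu=v_1\Lambda T+v_2\Lambda X+v_3\Lambda Y-\Lambda U-x^2\sum_{i,j=1}^3v_{ij}\xi^i\xi^j,
\qquad \xi:=(DT,DX,DY).
\end{gather}

Two standard facts justify splitting this identity.
Fix a point~$P$ with $X(P)\ne0$ and consider the solutions~$v$ whose graphs pass through~$\Phi(P)$.
\begin{itemize}\itemsep=0.5ex
\item[(a)]
\emph{The first and second derivatives of~$v$ at this point can be chosen freely,
except for $v_{22}=(v_1+Xv_3)/X^2$.}
Indeed, by the Cauchy--Kovalevskaya theorem \cite[Section~2.6]{olve1993},
the equation $v_{22}=(v_1+\tilde xv_3)/\tilde x^2$ has a local solution
with any analytic data $(v,v_2)$ on the plane $\tilde x=X(P)$.
\item[(b)]
\emph{The values of~$p$ at~$P$ fill a nonempty open set, so polynomial equations in~$p$ can be split.}
Indeed, as $(v_1,v_2,v_3)$ varies subject to $F_u\ne0$, the tangent space $\ker{\rm d}F$
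runs through all hyperplanes that contain neither~$\p_u$ nor~$\Phi^{-1}_*\p_{\tilde u}$.
They form a nonempty open set, and $p$ is their slope in the $x$-direction.
\end{itemize}
If symmetries are instead defined as transformations that preserve the hypersurface~\eqref{eq:Fine}
in the second-order jet space, then one uses jets in place of solutions, and no existence theorem is needed.

\section{Point symmetry pseudogroup}\label{sec:Pseudogroup}

The following assertion is \cite[Theorem~1]{kova2024a}
with the sign in the exponent corrected, see Remark~\ref{rem:Sign}.

\begin{theorem}\label{thm:Main}
A point transformation is a symmetry of the equation~\eqref{eq:Fine} if and only if it is given by
\begin{gather}\label{eq:Group}
\begin{split}
&\tilde t=t+\lambda,\quad
\tilde x=\frac{\alpha\delta-\beta\gamma}{(\gamma y+\delta)^2}x,\quad
\tilde y=\frac{\alpha y+\beta}{\gamma y+\delta},\\[.5ex]
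&\tilde u=\sigma\exp\left(\frac{\gamma x}{\gamma y+\delta}\right)\big(u+f(t,x,y)\big)
\end{split}
\end{gather}
for a solution~$f$ of~\eqref{eq:Fine} and real constants $\alpha$, $\beta$, $\gamma$, $\delta$, $\lambda$, $\sigma$
with $\alpha\delta-\beta\gamma=\pm1$ and $\sigma\ne0$.
The transformation determines $(\alpha,\beta,\gamma,\delta)$ up to a common sign.
\end{theorem}

\begin{proof}
Let $\Phi$ be a symmetry.
We work on the set where $xX\ne0$.
It is dense because $\Phi$ is a diffeomorphism, so the equations obtained there extend by continuity.
The right-hand side of~\eqref{eq:Identity} vanishes for all values of the derivatives of~$v$
that are allowed by~(a) and satisfy $F_u\ne0$.

\medskip\par\noindent\emph{Splitting.}
The coefficients of~$v_{11}$ and~$v_{33}$ give $DT=DY=0$.
By~(b), $T$ and~$Y$ depend only on $(t,y)$.
Hence $F_x=U_x-v_2X_x$, $F_u=U_u-v_2X_u$ and~$p$ do not involve $v_1$ and~$v_3$.
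We can therefore substitute $v_{22}=(v_1+Xv_3)/X^2$ and split with respect to $v_1$ and~$v_3$:
\begin{gather}\label{eq:Determining}
\Lambda T=\left(\frac{x\,DX}X\right)^2,\qquad
\Lambda Y=X\Lambda T,\qquad
\Lambda U=v_2\Lambda X.
\end{gather}
Since $\Lambda T=T_t+xT_y$ is free of~$p$, the first equation forces $X_u=0$.
Thus, the Jacobian of~$\Phi$ is $(T_tY_y-T_yY_t)X_xU_u\ne0$,
and we have $\Lambda T\ne0$ and $v_2=DU/X_x$.

\medskip\par\noindent\emph{Independent variables.}
Fix $(t,y)$.
By the second equation in~\eqref{eq:Determining}, $X=(Y_t+xY_y)/(T_t+xT_y)$ is rational in~$x$.
By the first one, the nonzero polynomial $T_t+xT_y$ is then the square of a rational function of~$x$,
so its degree is even.
Hence $T_y=0$ and $T_tY_y\ne0$, and the first equation reads $T_t(Y_t+xY_y)^2=x^2Y_y^2$.
This gives $Y_t=0$ and $T_t=1$, that is,
\[
T=t+\lambda,\qquad Y=Y(y),\qquad X=xY',\qquad Y'\ne0.
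\]

\par\noindent\emph{Dependent variable.}
Set $q(y):=-Y''/(2Y')$.
As $\Lambda X=x^2Y''$ and $v_2=DU/Y'$, the third equation in~\eqref{eq:Determining} is
\begin{gather}\label{eq:U}
U_t+xU_y=x^2(D^2U-2qDU).
\end{gather}
The coefficients of~$p^2$ and~$p$ give $U_{uu}=0$ and $U_{xu}=qU_u$.
Equivalently, $U=s\,{\rm e}^{qx}(u+f)$ with $s=s(t,y)\ne0$ and $f=f(t,x,y)$.
For such~$U$, the equation~\eqref{eq:U} becomes
\begin{gather}\label{eq:Last}
\big(s_t+xs_y+x^2(q'+q^2)s\big)(u+f)+sLf=0.
\end{gather}
Splitting in~$u$ and then in~$x$ shows that $Lf=0$, that $s$ is a constant~$\sigma$ and that $q'+q^2=0$.
Therefore, $q=\gamma/(\gamma y+\delta)$ with constants $(\gamma,\delta)\ne(0,0)$.
The definition of~$q$ now says that $\big((\gamma y+\delta)Y\big)''=0$, so $(\gamma y+\delta)Y=\alpha y+\beta$.
Here $\alpha\delta-\beta\gamma\ne0$ because $Y'\ne0$.
The function~$Y$ determines the four constants up to a common factor,
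and the normalization $\alpha\delta-\beta\gamma=\pm1$ fixes this factor up to sign.
We have arrived at~\eqref{eq:Group}.

\medskip\par\noindent\emph{Converse.}
A transformation~\eqref{eq:Group} satisfies~\eqref{eq:Last} and hence~\eqref{eq:U}, so $\Lambda U=v_2\Lambda X$.
It also has $\Lambda T=1$, $\Lambda Y=X$ and $x\xi=(0,X,0)$.
The identity~\eqref{eq:Identity} thus reads $U_uLu=v_1+Xv_3-X^2v_{22}$ with $U_u\ne0$,
and the transformation is a symmetry.
\end{proof}

\begin{remark}\label{rem:Sign}
In the statement of \cite[Theorem~1]{kova2024a}, the exponent is printed as $-\gamma x/(\gamma y+\delta)$.
This is only a misprint, since the multiplier $\exp(-xY_{yy}/(2Y_y))$ derived in the proof there
and the one-parameter subgroups listed after it agree with~\eqref{eq:Group}.
To check the sign, take $\tilde y=-1/y$, $\tilde x=x/y^2$, $\sigma=1$ and $f=0$.
The solution $u=1$ is mapped to ${\rm e}^{-\tilde x/\tilde y}$ by~\eqref{eq:Group}
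and to ${\rm e}^{\tilde x/\tilde y}$ by the formula with the opposite sign.
Since $L{\rm e}^{cx/y}=-c(c+1)x^2y^{-2}{\rm e}^{cx/y}$, only the former image is a solution.
\end{remark}

\section{Equivalence groupoid of ultraparabolic class}\label{sec:Groupoid}

The splitting step does not depend on the particular coefficients of~\eqref{eq:Fine},
so it also proves the result \cite[Theorem~1]{kova2023a} that we have bypassed.
Since the coefficients in~\eqref{eq:Class} need not be analytic,
in this section equations are regarded as hypersurfaces in the second-order jet space.
Coefficients with tildes are evaluated at $(T,X,Y)$.

\begin{proposition}\label{pro:Groupoid}
A point transformation maps an equation~\eqref{eq:Class} to an equation $\tilde E\tilde u=\tilde C$
from the class~$\bar{\mathcal F}$ if and only if
\[
T=T(t,y),\quad X=X(t,x,y),\quad Y=Y(t,y),\quad U=U^1(t,x,y)u+U^0(t,x,y)
\]
and $\kappa:=T_t+BT_y\ne0$. In this case,
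\begin{gather*}
\kappa\tilde A^2=A^2X_x^2,\qquad
\kappa\tilde B=Y_t+BY_y,\\
\kappa\tilde A^1=A^1X_x-X_t-BX_y+A^2\left(X_{xx}-2X_x\frac{U^1_x}{U^1}\right),\\
\kappa\tilde A^0=-U^1E\frac1{U^1},\qquad
\kappa\tilde C=U^1\left(C+E\frac{U^0}{U^1}\right).
\end{gather*}
\end{proposition}

\begin{proof}
Redefine $\Lambda:=\p_t+B\p_y+(A^1p+A^0u+C)\p_u-A^2D^2$.
Applying $\p_t+B\p_y-A^2\p_x^2$ to the restriction of~$F$ to the graph of~$u$,
we obtain~\eqref{eq:Identity} with $Eu-C$ and~$A^2$ in place of $Lu$ and~$x^2$.
Express $v_{22}$ from $\tilde Ev=\tilde C$ and split as before.
Then $T$ and~$Y$ depend only on $(t,y)$, $\Lambda T=\kappa$, and
\begin{gather}\label{eq:DeterminingClass}
\kappa\tilde A^2=A^2(DX)^2,\qquad
\kappa\tilde B=\Lambda Y,\qquad
\kappa(\tilde A^1v_2+\tilde A^0U+\tilde C)=\Lambda U-v_2\Lambda X.
\end{gather}
The first equation gives $X_u=0$, whence $X_xU_u\ne0$, $\kappa\ne0$ and $v_2=DU/X_x$.
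In the third equation, the coefficient of~$p^2$ gives $U_{uu}=0$,
and that of~$p$ gives the formula for~$\tilde A^1$.
By~\eqref{eq:DeterminingClass}, the chain-rule identity becomes
\begin{gather}\label{eq:Intertwining}
U^1(Eu-C)=\kappa(\tilde Ev-\tilde C)
\end{gather}
for every function~$v$.
Taking $v=0$ and $v=1$, we obtain the formulas for~$\tilde C$ and~$\tilde A^0$.

Conversely, let the transformation have the stated form.
Then $\Lambda U-v_2\Lambda X$ is affine in $(p,u)$ and hence in $(v_2,U)$.
Therefore, the equations~\eqref{eq:DeterminingClass} define coefficients with tildes
for which \eqref{eq:Intertwining} holds.
They satisfy $\tilde A^2\ne0$ and $X_x\tilde B_{\tilde x}=B_x(T_tY_y-T_yY_t)/\kappa^2\ne0$.
\end{proof}

The term $E(U^0/U^1)$ carries a minus sign in~\cite{kova2023a,kova2024a}.
The shift $\tilde u=u+U^0$, for which $\tilde C=C+EU^0$, confirms the plus sign.
The difference has no effect on transformations between homogeneous equations.

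\section{Conclusion}\label{sec:Conclusion}

We have derived both directions of Theorem~\ref{thm:Main} from the identity~\eqref{eq:Identity}.
The main saving in comparison with~\cite{kova2024a} is that the normalization of the class~$\bar{\mathcal F}$
and its five transformation rules are no longer prerequisites.
Their role is taken by the three equations~\eqref{eq:Determining}, which are read off from~\eqref{eq:Identity}.

The integration is lighter as well.
The parity of a degree replaces a quintic identity in~$x$ and the two cases arising from it.
The single equation~\eqref{eq:U} replaces the rules for $\tilde A^1$, $\tilde A^0$ and~$\tilde C$,
and the vanishing of the Schwarzian derivative of~$Y$ appears directly in its classical first-order form $q'+q^2=0$.
The proof uses neither the Lie invariance algebra of~\eqref{eq:Fine} nor computer algebra.
Its only input beyond calculus is the local solvability of~\eqref{eq:Fine},
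which is needed only when symmetries are defined through solutions rather than jets.

\begin{thebibliography}{9}\small\itemsep=0ex

\bibitem{baru2001}
Barucci E., Polidoro S. and Vespri V.,
Some results on partial differential equations and Asian options,
{\it Math. Models Methods Appl. Sci.} {\bf 11} (2001), 475--497.

\bibitem{bihl2012}
Bihlo A., Dos Santos Cardoso-Bihlo E. and Popovych R.O.,
Complete group classification of a class of nonlinear wave equations,
{\it J.~Math. Phys.} {\bf 53} (2012), 123515.

\bibitem{king1998}
Kingston J.G. and Sophocleous C.,
On form-preserving point transformations of partial differential equations,
{\it J.~Phys.~A} {\bf 31} (1998), 1597--1619.

\bibitem{kolm1934}
Kolmogoroff A.,
Zuf\"allige Bewegungen (Zur Theorie der Brownschen Bewegung),
{\it Ann. of Math.} {\bf 35} (1934), 116--117.

\bibitem{kova2023a}
Koval S.D., Bihlo A. and Popovych R.O.,
Extended symmetry analysis of remarkable (1+2)-dimensional Fokker--Planck equation,
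{\it European J. Appl. Math.} {\bf 34} (2023), 1067--1098; cited from arXiv:2205.13526.

\bibitem{kova2024b}
Koval S.D., Dos Santos Cardoso-Bihlo E. and Popovych R.O.,
Surprising symmetry properties and exact solutions of Kolmogorov backward equations with power diffusivity,
arXiv:2407.10356.

\bibitem{kova2024a}
Koval S.D. and Popovych R.O.,
Extended symmetry analysis of (1+2)-dimensional fine Kolmogorov backward equation,
arXiv:2402.08822.

\bibitem{olve1993}
Olver P.J.,
{\it Applications of Lie groups to differential equations}, 2nd ed., Springer, New York, 1993.

\bibitem{spic2025}
Spichak S.V., Stogniy V.I. and Kopas I.M.,
Group classification (1+2)-dimensional linear equation of Asian options pricing,
arXiv:2512.05963.

\end{thebibliography}

\end{document}
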